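\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{Theorem}{Theorem}
\renewcommand\theTheorem{\Alph{Theorem}}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newcommand\pp{\par\medskip\refstepcounter{Lemma}\noindent\textbf{\theLemma.}\ }
\newcommand\step[1]{\par\smallskip\noindent\emph{#1}\ }
\setlist[enumerate]{nosep,label=\textup{(\emph{\roman*})}}

\newcommand\kk{\Bbbk}
\newcommand\A{\mathcal A}
\newcommand\D{\mathscr D}
\newcommand\B{\mathscr B}
\newcommand\RR{\mathscr R}
\newcommand\PP{\mathscr P}
\newcommand\MM{\mathscr M}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Def{Def}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\res{res}
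\DeclareMathOperator\ad{ad}
\DeclareMathOperator\gr{gr}

\title[Deformations of algebras of differential operators]{Deformations of
algebras of differential operators tangent to a free arrangement, and
Murphy's law for Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a free central arrangement of hyperplanes in characteristic zero
and let $\D(\A)$ be its algebra of logarithmic differential operators. Under
three mild conditions on~$\A$ we determine, to all orders, the deformations of
the associative algebra~$\D(\A)$: they are the twisted algebras of
differential operators of the equisingular deformations of~$\A$. We deduce
that every singularity of finite type over~$\mathbb Z$ occurs, up to smooth
factors, in the space of graded deformations of a noetherian Artin--Schelter
regular domain of global dimension~$5$.
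\end{abstract}

\maketitle

We work over an algebraically closed field~$\kk$ of characteristic zero. Let
$\A$ be a central arrangement of hyperplanes in a vector space~$V$ of
dimension~$\ell$, let $S$ be the coordinate ring of~$V$, and let $\Der(\A)$ be
the module of those derivations of~$S$ which preserve the ideal of each
hyperplane. We suppose that $\A$ is \emph{free}, which means that this module
is free. Together with~$S$ it generates an algebra~$\D(\A)$ of differential
operators. This is the enveloping algebra of the Lie--Rinehart pair
$(S,\Der(\A))$, see \cite{CM,SA}, and it is twisted Calabi--Yau of
dimension~$2\ell$ by~\cite{LLM}.

F.~Kordon and M.~Su\'arez-\'Alvarez \cite{KS} computed the Gerstenhaber algebra
$H\!H^\bullet(\D(\A))$ for $\ell=2$. They proposed to continue in two
directions: to pass to free arrangements of higher rank, and to work out the
deformation theory of~$\D(\A)$ and its geometric meaning. Kordon and
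Th.~Lambre then gave a spectral sequence converging to the cohomology
\cite{KL1} and found the outer derivations for a family of reflection
arrangements~\cite{KL2}. The present paper is about the deformation problem,
in every rank $\ell\geq3$ and to all orders.

\bigskip

There are two evident ways of deforming~$\D(\A)$. One can move the hyperplanes
\emph{equisingularly}, that is, keeping linearly dependent every three of them
which were so. One can also twist the commutators of vector fields by a closed
logarithmic $2$-form, as in~\cite{BB}. For $\ell=2$ these are not all: with
$n\geq5$ lines they account for $2n-4$ parameters, while $H\!H^2(\D(\A))$ has
dimension $2n-1$ according to~\cite{KS}. In higher rank the extra deformations
disappear as soon as the arrangement is complicated enough.

Let us grade derivations as operators, so that the Euler derivation~$E$ has
degree~$0$, and call a flat of codimension two \emph{multiple} if it lies in at
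least three hyperplanes. We say that a free arrangement with $\ell\geq3$ is
\emph{rich} if
\begin{enumerate}[label=(R\arabic*)]
\item $\Der(\A)$ has a homogeneous basis made of~$E$ and of derivations of
degree at least~$3$;
\item every hyperplane of~$\A$ contains at least two multiple flats;
\item for every $H\in\A$, the derivations of degree~$1$ of the restricted
arrangement~$\A^H$ are multiples of its Euler derivation.
\end{enumerate}
When $\ell=3$, the last condition asks that each line of the projective
arrangement carry at least four singular points. The reflection arrangements
of the groups $G(m,1,\ell)$ with $m,\ell\geq3$ are rich. Our first result is
proved in Propositions~\ref{prop:lift} and~\ref{prop:mini}.

\begin{Theorem}\label{thm:A}
Let $\A$ be rich. Every deformation of the associative algebra $\D(\A)$ over an
artinian local algebra is a twisted algebra of differential operators of an
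equisingular deformation of~$\A$. The base of the miniversal deformation
of~$\D(\A)$ is
\[
  \MM_\A\times\widehat{\mathrm{OS}}{}^2(\A),
\]
where $\MM_\A$ is the formal moduli space of equisingular deformations of~$\A$
and the second factor is the completion at zero of the component of degree~$2$
of the Orlik--Solomon algebra.
\end{Theorem}

The deformations are not assumed to be filtered, or graded, or to contain a
commutative deformation of~$S$. All of this is part of the conclusion.

The derivations which kill the equation of one fixed hyperplane generate,
with~$S$, a connected graded subalgebra $\B(\A)$ of~$\D(\A)$. Following
R.~Vakil~\cite{Vakil}, we say that two complete local rings, or their formal
spectra, have the same \emph{singularity type} if they become isomorphic when
we adjoin finitely many formal variables to each. From
Proposition~\ref{prop:B} we obtain:

\begin{Theorem}\label{thm:B}
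Let $\A$ be rich. The algebra $\B(\A)$ is a noetherian Artin--Schelter regular
domain of global dimension $2\ell-1$, and the base of its miniversal graded
deformation has the singularity type of~$\MM_\A$.
\end{Theorem}

Regular algebras are the coordinate rings of noncommutative weighted
projective spaces, and their classification is one of the main problems of
noncommutative algebraic geometry. It is known in global dimension at most~$3$,
by the work of Artin, Schelter, Tate, Van den Bergh and Stephenson
\cite{AS,ATV,Ste}. Our main application, proved in
Section~\ref{sect:murphy}, is that in dimension~$5$ the problem is already as
complicated as the classification of singularities: Vakil's ``Murphy's law''
holds for it.

\begin{Theorem}\label{thm:C}
Let $Y$ be a scheme of finite type over~$\mathbb Z$ and let $y\in Y(\kk)$.
\begin{enumerate}
\item There is a noetherian Artin--Schelter regular domain of global
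dimension~$5$, a graded iterated Ore extension
$\kk[x_1,x_2,x_3][\delta][\delta']$, whose miniversal graded deformation has a
base of the singularity type of~$(Y_\kk,y)$.
\item There is a free arrangement~$\A$ in~$\kk^3$ such that the base of the
miniversal deformation of~$\D(\A)$ has the singularity type of~$(Y_\kk,y)$.
\end{enumerate}
\end{Theorem}

For instance, for every $N\geq2$ there is a regular algebra of dimension~$5$
with a graded deformation over $\kk[t]/(t^N)$ that does not extend to
$\kk[t]/(t^{N+1})$, and whose deformation space is generically non-reduced. We
know of no earlier universality theorem for regular algebras of a fixed global
dimension.

\bigskip

Several ingredients are due to others. Deformations of a free divisor
\emph{together with} its module of logarithmic vector fields were studied by
M.~Torielli~\cite{Tor}, and Lemma~\ref{lem:flat} is an infinitesimal version of
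S.~Yuzvinsky's theorem on the openness of freeness~\cite{Yuz}. The three
obstructions that we meet in Section~\ref{sect:main} correspond to the three
terms of total degree~$2$ in the spectral sequence of~\cite{KL1}, although we
do not use it. As in~\cite{Vakil}, universality comes from Mn\"ev's theorem.
What is new is that an arbitrary associative deformation is forced to be
geometric.

We do not treat arrangements that are not rich. The algebras in
Theorem~\ref{thm:C}\,(\emph{i}) have generators of degrees $1$, $1$, $1$, $d$
and~$d'$, so they are not generated in degree one, and we do not know whether
the theorem holds in global dimension~$4$.

\bigskip

Section~\ref{sect:algebra} collects what we need about~$\D(\A)$, and
Section~\ref{sect:family} constructs the geometric deformations.
Section~\ref{sect:res} contains two lemmas on residues, which we use in
Section~\ref{sect:main} to prove Theorem~\ref{thm:A}. The last two sections
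deal with Theorems~\ref{thm:B} and~\ref{thm:C}.

\smallskip

\noindent\textbf{Some notations.} The letter~$R$ always denotes a commutative
artinian local $\kk$-algebra with residue field~$\kk$ and maximal ideal~$\m$. A
\emph{deformation} of an algebra~$A$ over~$R$ is a flat $R$-algebra~$\tilde A$
with an isomorphism $\tilde A/\m\tilde A\cong A$, and $\Def_A(R)$ is the set of
their isomorphism classes. A \emph{small extension} is a quotient map
$R\to\bar R=R/\eps R$ with $\eps\neq0$ and $\m\eps=0$. Given one, we mark objects
over~$R$ with tildes and objects over~$\bar R$ with bars, and we use flatness
to identify $\eps\tilde A$ with~$\eps A$. A morphism of functors $F\to G$ is
\emph{smooth} if $F(R)\to F(\bar R)\times_{G(\bar R)}G(R)$ is onto for all small
extensions. If $F$ is prorepresentable, $G$ is a deformation functor and
$F\to G$ is smooth, then $G$ has a miniversal family, and its base has the
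singularity type of~$F$; see~\cite{Sch}. For arrangements we refer
to~\cite{OT}.

\section{The algebra of differential operators of a free arrangement}
\label{sect:algebra}

\pp Let $\A$ be free with $\ell\geq3$ and let $S=\kk[x_1,\dots,x_\ell]$. We
choose an equation~$\alpha_H$ for each $H\in\A$ and call~$Q$ their product. We
put $T=\Der(S)$, $L=\Der(\A)$ and $A=\D(\A)$, and fix a homogeneous basis
$\delta_1=E,\delta_2,\dots,\delta_\ell$ of~$L$, with degrees
$d_1,\dots,d_\ell$.

Let $W$ be the Weyl algebra of all differential operators on~$S$, filtered by
order, so that $\gr W=\Sym_ST$. The map $\Sym_SL\to\Sym_ST$ is injective.
Rinehart's theorem~\cite{Rin} therefore shows that $A$ is the enveloping algebra
of~$(S,L)$, and that $\gr A=\Sym_SL$ for the filtration induced from~$W$. In
particular, the elements of~$A$ of order at most~$1$ form the subspace
$S\oplus L$. The algebra~$A$ is graded by the eigenvalues of~$\ad E$.

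The centralizer of~$S$ in~$W$ is~$S$. Moreover, $[-,x_r]$ acts on normally
ordered operators as the partial derivative with respect to~$\partial_r$, so
the Poincar\'e lemma gives
\begin{equation}\label{eq:poincare}
  [c_r,x_s]=[c_s,x_r]\ \text{for all $r,s$}
  \quad\Longrightarrow\quad
  \exists P\in W:\ c_r=[P,x_r]\ \text{for all $r$}
\end{equation}
for any $c_1,\dots,c_\ell\in W$.

\pp\label{p:forms} The logarithmic forms are the elements of the
Chevalley--Eilenberg complex $\hom_S(\Lambda^\bullet L,S)$. Each hyperplane
gives a closed $1$-form $\chi_H=d\alpha_H/\alpha_H$ of degree zero. We will use
the theorem of Wiens and Yuzvinsky~\cite{WY}: for a free arrangement, the
cohomology of this complex is the Orlik--Solomon algebra
$\mathrm{OS}^\bullet(\A)$, generated by the classes of the forms~$\chi_H$. A
closed $1$-form~$\gamma$ determines a derivation $\partial_\gamma$ of~$A$, which
vanishes on~$S$ and maps $\delta\in L$ to~$\gamma(\delta)$.

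\pp\label{p:flats} Let $X$ be a flat of codimension two, $\p$ its ideal, and
$g_X$ the product of the equations of the hyperplanes that do not contain it.
Choose linear coordinates $x,y,z_1,\dots,z_{\ell-2}$ such that $\p=(x,y)$ and
$x$ is the equation of a given hyperplane through~$X$. Let $F$ be the product
of the equations of the other hyperplanes through~$X$. Where $g_X\neq0$, the
module~$L$ has the basis
\begin{equation}\label{eq:local}
  E_X=x\partial_x+y\partial_y,\qquad D_X=F\partial_y,\qquad
  \partial_{z_1},\dots,\partial_{z_{\ell-2}}.
\end{equation}
The derivation $g_XE_X$ belongs to~$L$ and takes its values in~$\p$. As $L$
preserves~$\p$, we have $\p A=A\p$, and $\p A\cap S=\p$ because $1$ is part of
an $S$-basis of~$A$.

\pp\label{p:koszul} Suppose that (R1) holds, so that $A_d=S_d\,\kk[E]$ for
$d\leq2$. For $h\in\kk[E]$ we have $[x_r,h]=x_r\tau(h)$, where
$\tau(h)=h(E)-h(E+1)$. The map~$\tau$ is surjective and its kernel is~$\kk$.

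An alternating family of elements of~$A_p$ with $p$ indices, for $p=1$ or~$2$,
can be seen as an element of $(\Lambda^pT)_0\otimes\kk[E]$. The Koszul
differential built from the operators $[x_r,-]$ then becomes
\[
  \phi\otimes h\longmapsto(E\wedge\phi)\otimes\tau(h).
\]
Since $\ell\geq3$, an element $\phi\in\Lambda^pT$ with $E\wedge\phi=0$ is of the
form $E\wedge\psi$. Hence in a cocycle all terms involving positive powers
of~$E$ are coboundaries. We conclude:
\begin{enumerate}
\item if $c_r\in A_1$ satisfy $[c_r,x_s]=[c_s,x_r]$, then
$c_r=[h,x_r]+v(x_r)$ for some $h\in\kk[E]$ and $v\in T_0$;
\item every $2$-cocycle with entries in~$A_2$ is cohomologous to a bivector
$\beta\in(\Lambda^2T)_0$, and $\beta$ is a coboundary if $E\wedge\beta=0$.
\end{enumerate}

\begin{Lemma}\label{lem:der}
Suppose that \textup{(R1)} holds. Every derivation of~$A$ of degree zero is of
the form $\partial_\gamma+\ad h$, with $h\in\kk[E]$ and $\gamma$ a linear
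combination of the forms~$\chi_H$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be such a derivation. By~\ref{p:koszul}\,(\emph{i}), after
subtracting some $\ad h$ we may assume that it restricts on~$S$ to a derivation
$v\in T_0$. For $\delta\in L$ and $f\in S$ we then have
$[\Delta(\delta),f]=[v,\delta](f)$. Thus $\Delta(\delta)-[v,\delta]\in S$, and it
follows that $[v,\delta]\in L$. Taking $\delta=Q\partial_r$ we get
$v(Q)\partial_r\in L$ for all~$r$, so $Q$ divides~$v(Q)$ and $v\in L_0=\kk E$.
Subtracting a multiple of $\ad E$ we may assume that $\Delta(S)=0$. Now $\Delta$
maps~$L$ to~$S$ and defines a closed $1$-form of degree zero. There are no
non-zero exact $1$-forms of that degree, so the claim follows
from~\ref{p:forms}.
\end{proof}

\section{A family of deformations}
\label{sect:family}

\pp Let $\RR_\A(R)$ be the set of families $\tilde\alpha=(\tilde\alpha_H)_{H\in\A}$
of linear forms in $\tilde S=R\otimes S$ which lift the~$\alpha_H$ and satisfy
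\[
  \tilde\alpha_H\wedge\tilde\alpha_{H'}\wedge\tilde\alpha_{H''}=0
  \qquad\text{whenever}\qquad
  \alpha_H\wedge\alpha_{H'}\wedge\alpha_{H''}=0.
\]
Equivalently, for every flat of codimension two the forms~$\tilde\alpha_H$ of
the hyperplanes through it lie in the span of any two of them. The
functor~$\RR_\A$ is prorepresentable. For $\ell=3$ it is the completion at~$\A$
of the realization scheme of the matroid of~$\A$.

The formal group of $(\mathrm{GL}(V)\times\mathbb G_m^\A)/\mathbb G_m$ acts
on~$\RR_\A$ by changing coordinates and rescaling equations. If (R1) holds, the
action is free because $L_0=\kk E$. Then $\RR_\A$ is the product of this formal
group and a slice, and the slice is the space~$\MM_\A$ of the introduction.

\begin{Lemma}\label{lem:flat}
Let $\tilde\alpha\in\RR_\A(R)$. The module
\[
  L(\tilde\alpha)=\{\delta\in\Der_R(\tilde S):
  \delta(\tilde\alpha_H)\in\tilde\alpha_H\tilde S\text{ for all $H\in\A$}\}
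\]
contains homogeneous lifts of $\delta_1,\dots,\delta_\ell$, and any such lifts
form a basis of it over~$\tilde S$.
\end{Lemma}

\begin{proof}
Let $U$ be the complement in $\operatorname{Spec}S$ of the flats of codimension
at least three. We first check that on~$U$ the sheaf of~$L(\tilde\alpha)$ is
locally free, with local bases that lift local bases of~$L$. This is clear at
points lying on at most one hyperplane. At the other points of~$U$ we can
choose coordinates over~$R$ in which the relevant equations are, up to units,
$x$ and $y+c_jx$, where the $c_j\in R$ have distinct residues. Subtracting from
a logarithmic derivation a combination of~$E_X$ and the~$\partial_{z_i}$ leaves
one of the form $g\partial_y$, with $g$ divisible by each $y+c_jx$ and hence by
their product. So~\eqref{eq:local} is again a basis.

The complement of~$U$ has codimension at least three and $L$ is free, so
$H^0(U,L)=L$ and $H^1(U,L)=0$. By induction on the length of~$R$, the
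$\delta_j$ lift to sections of $L(\tilde\alpha)$ over~$U$, and by Nakayama's lemma
any such lifts form a basis on~$U$. Finally,
$H^0(U,L(\tilde\alpha))=L(\tilde\alpha)$ and $H^0(U,\tilde S)=\tilde S$, again by
the codimension. Taking homogeneous components of the lifts completes the
proof.
\end{proof}

In particular, the formation of $L(\tilde\alpha)$ commutes with base change.

\pp Let $C$ be the vector space with basis $(e_H)_{H\in\A}$ and put
\[
  \PP(R)=\RR_\A(R)\times(\m\otimes\Lambda^2C).
\]
Given $(\tilde\alpha,c)\in\PP(R)$, the substitution
$e_H\mapsto d\tilde\alpha_H/\tilde\alpha_H$ turns~$c$ into a closed
$2$-form~$\omega_c$ on~$L(\tilde\alpha)$. The \emph{twisted algebra of differential
operators} $\D(\tilde\alpha,c)$ is the $R$-algebra generated by~$\tilde S$ and by
symbols~$\hat\delta$, left $\tilde S$-linear in $\delta\in L(\tilde\alpha)$, with
relations
\[
  [\hat\delta,f]=\delta(f),\qquad
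  [\hat\delta,\hat\delta']=\widehat{[\delta,\delta']}+\omega_c(\delta,\delta').
\]
Apply Rinehart's theorem to the extension of $L(\tilde\alpha)$ by~$\tilde S$
defined by~$\omega_c$, and set its central generator equal to~$1$. We see that
the ordered monomials in the symbols of a basis form an $\tilde S$-basis
of~$\D(\tilde\alpha,c)$. This algebra is therefore a deformation of~$A$, and we
have a morphism of functors $\PP\to\Def_A$.

The algebra $\D(\tilde\alpha,c)$ is graded. Its homogeneous components are the
generalized eigenspaces of~$\ad\hat E$, since $\ad\hat E$ preserves them and
agrees with multiplication by the degree modulo~$\m$.

\section{Residues along a hyperplane}
\label{sect:res}

\pp We fix $H\in\A$ and write $\alpha=\alpha_H$ and $\chi=\chi_H$. The Lie
algebra~$L$ acts on $S/\alpha S$ through the flat connection
\[
  \nabla_\delta g=\delta(g)-\chi(\delta)g.
\]
A \emph{cocycle along~$H$} is an $S$-linear map $\rho:L\to S/\alpha S$ such that
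$\rho(\delta_j)$ is homogeneous of degree $d_j+1$ for all~$j$ and
\begin{equation}\label{eq:cocycle}
  \rho([\delta,\delta'])=\nabla_\delta\,\rho(\delta')-\nabla_{\delta'}\,\rho(\delta).
\end{equation}
The difference of the two sides of~\eqref{eq:cocycle} is $S$-bilinear. It is
thus enough to check the identity on a basis, and it persists after
localization.

\begin{Lemma}\label{lem:cocycle}
If $\rho$ is a cocycle along~$H$, there is a unique linear form~$m$ on~$H$ such
that $\rho(\delta)=\nabla_\delta m$ for all $\delta\in L$. If all the values
of~$\rho$ vanish on a flat $X\subset H$ of codimension two, then so does~$m$.
\end{Lemma}

\begin{proof}
Take coordinates with $x_1=\alpha$ and invert $Q/\alpha$. Then $L$ has the basis
$\theta=x_1\partial_1,\partial_2,\dots,\partial_\ell$. We have $\nabla_\theta=-1$,
which proves uniqueness, and $[\theta,L]\subseteq\alpha L$. So~\eqref{eq:cocycle}
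gives $0=-\rho(\delta)-\nabla_\delta\,\rho(\theta)$, that is,
$\rho(\delta)=\nabla_\delta m$ with $m=-\rho(\theta)$. This is a homogeneous
rational function of degree~$1$ on~$H$, which can only have poles along flats
$X\subset H$ of codimension two.

For such a flat, in the coordinates of~\ref{p:flats} with $x=\alpha$, we have
\[
  \rho(g_XE_X)=g_X\,(y\partial_y-1)\,m .
\]
The operator $y\partial_y-1$ multiplies $y^{-e}$ by $-e-1$, which is not zero for
$e\geq0$. As the left hand side is regular, $m$ has no pole along~$X$. If the
left hand side vanishes on~$X$, then for the same reason $m$ does.
\end{proof}

\pp For a $1$-form~$\gamma$ on~$V$, let $\iota_\gamma$ be the $S$-linear derivation
of $\Sym_ST$ that extends $\delta\mapsto\gamma(\delta)$. We write $p(\gamma)\in S$
for the value at~$\gamma$ of $p\in\Sym_S^kT$, so that
$(\iota_\gamma p)(\gamma)=k\,p(\gamma)$. For $k\geq2$ we put
\[
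  N_k=\{p\in\Sym^k_ST:\iota_{df}\,p\in\Sym^{k-1}_SL\text{ for all $f\in S$}\}.
\]
This is an $S$-module, stable under the Lie derivative $[\delta,-]$ for
$\delta\in L$. It contains the symbol of every $P\in W$ of order~$k$ such that
$[P,S]\subseteq A$. If $p\in N_k$, then $p(d\alpha)$ is divisible
by~$\alpha^{k-1}$, and we define the \emph{residue}
\[
  \res_Hp=p(d\alpha)/\alpha^{k-1}\ \in\ S/\alpha S.
\]
If $p$ has degree~$d$, its residue has degree $d+1$.

\begin{Lemma}\label{lem:res}
Let $k\geq2$ and $p\in N_k$.
\begin{enumerate}
\item We have $p\in\Sym_S^kL$ if and only if $\res_Hp=0$ for all $H\in\A$.
\item For $\delta\in L$ we have $\res_H[\delta,p]=\nabla_\delta\res_Hp$.
\item The polynomial $\res_Hp$ vanishes on every multiple flat contained in~$H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(\emph{i}) Necessity is clear. The module $\Sym_S^kL$ is free, so for the
converse we may localize at a prime of height one. Only the primes $(\alpha_H)$
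matter, since at the others $L=T$. Take $x_1=\alpha_H$. We need the coefficient
in~$p$ of each monomial $\partial_1^{m_1}\cdots\partial_\ell^{m_\ell}$ to be
divisible by~$x_1^{m_1}$. If $m_r>0$ for some $r\neq1$, this follows from
$\iota_{dx_r}p\in\Sym_S^{k-1}L$. For the monomial $\partial_1^k$ it is the
vanishing of the residue.

(\emph{ii}) Since $\delta(\alpha)=\chi(\delta)\alpha$, we have
\begin{align*}
  [\delta,p](d\alpha)
   &=\delta\bigl(p(d\alpha)\bigr)-(\iota_{d(\delta\alpha)}p)(d\alpha)\\
   &=\delta\bigl(p(d\alpha)\bigr)-k\chi(\delta)\,p(d\alpha)
     -\alpha\,(\iota_{d(\chi(\delta))}p)(d\alpha).
\end{align*}
The last term is divisible by~$\alpha^k$. Substituting
$p(d\alpha)=\alpha^{k-1}g$ and dividing by~$\alpha^{k-1}$, we are left with
$\delta(g)-\chi(\delta)g$ modulo~$\alpha$.

(\emph{iii}) We use the basis~\eqref{eq:local} with $x=\alpha$. Here
$\deg F\geq2$, because the flat is multiple. Let $a$ and~$b$ be the coefficients
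of $E_X^{k-1}$ and $E_X^{k-2}D_X$ in $\iota_{dx}p$, and let $a'$ be that of
$E_X^{k-1}$ in $\iota_{dy}p$. The only element of the basis that does not
kill~$x$ is~$E_X$, so $k\res_Hp$ is the class of~$a$. Comparing the coefficients
of $E_X^{k-2}$ in $\iota_{dy}\iota_{dx}p=\iota_{dx}\iota_{dy}p$ we find
\[
  (k-1)\,ya+Fb=(k-1)\,xa'.
\]
Modulo~$x$, this shows that $y$ divides~$a$.
\end{proof}

\section{The deformations of $\D(\A)$}
\label{sect:main}

\pp From here until the end of Section~\ref{sect:B} we assume that $\A$ is
rich. Let $\tilde A$ be a deformation of~$A$ over~$R$ and let
$\tilde E\in\tilde A$ be a lift of~$E$. Each element of~$\tilde A$ is killed
modulo~$\m$ by a polynomial in $\ad\tilde E$ with integer roots, and $\m$ is
nilpotent. Hence $\tilde A$ is the direct sum of the generalized eigenspaces
of~$\ad\tilde E$. This is an algebra grading that lifts the grading of~$A$.

\begin{Proposition}\label{prop:lift}
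Let $R\to\bar R$ be a small extension, let $\tilde A$ be a deformation of~$A$
over~$R$, and let $(\bar\alpha,\bar c)\in\PP(\bar R)$. Every isomorphism of
deformations $\D(\bar\alpha,\bar c)\to\tilde A/\eps\tilde A$ lifts to an
isomorphism
\[
  \D(\tilde\alpha,\tilde c)\to\tilde A
\]
for some $(\tilde\alpha,\tilde c)\in\PP(R)$ lifting $(\bar\alpha,\bar c)$. The
lift can be chosen homogeneous for the grading of~$\tilde A$ defined by any
given lift of~$\hat E$. In particular, $\PP\to\Def_A$ is smooth.
\end{Proposition}

\begin{proof}
We identify $\tilde A/\eps\tilde A$ with $\D(\bar\alpha,\bar c)$ and
grade~$\tilde A$ using the given lift of~$\hat E$. Let
$\bar\delta_1,\dots,\bar\delta_\ell$ be a homogeneous basis of $L(\bar\alpha)$
lifting that of~$L$. We choose homogeneous elements $X_r$ and~$Y_j$
of~$\tilde A$ that lift $x_r$ and the symbol of~$\bar\delta_j$. We will correct
them by homogeneous elements of~$\eps A$.

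\step{Step 1. The elements $X_r$ can be chosen to commute.}
Write $[X_r,X_s]=\eps\beta_{rs}$ with $\beta_{rs}\in A_2$. By the Jacobi identity,
$\beta$ is a $2$-cocycle in the sense of~\ref{p:koszul}, and correcting the~$X_r$
changes it by an arbitrary coboundary. So we may assume that $\beta$ is a
bivector in $(\Lambda^2T)_0$, and it is enough to show that $E\wedge\beta=0$.

Let $\alpha$ and $\alpha'$ be the equations of two distinct hyperplanes, let $X$
be their intersection, and put $\p=(\alpha,\alpha')$ and
$b=\beta(d\alpha,d\alpha')$. We claim that $b\in\p$. Let $u$ and~$u'$ be
$R$-linear combinations of the~$X_r$ lifting $\bar\alpha$ and~$\bar\alpha'$, so
that $[u,u']=\eps b$. The derivation $\delta=g_XE_X$ has a lift
$\bar\delta=\bar g_X\bar E_X\in L(\bar\alpha)$, defined in the same way
over~$\bar R$, which multiplies both $\bar\alpha$ and~$\bar\alpha'$ by~$\bar g_X$.
Let $Y,G\in\tilde A$ lift the symbol of~$\bar\delta$ and~$\bar g_X$. Then
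\[
  [Y,u]=Gu+\eps a,\qquad [Y,u']=Gu'+\eps a'
\]
for some $a,a'\in A$, and the Jacobi identity gives
\[
  \eps\,\delta(b)=[Y,[u,u']]
  =2\eps\,g_Xb+[G,u']u+[u,G]u'+\eps[a,\alpha']+\eps[\alpha,a'].
\]
The commutators $[G,u']$ and $[u,G]$ are in~$\eps A$, so the last four terms are
in $\eps\,\p A$. As $\delta(b)\in\p$, we get $g_Xb\in\p A\cap S=\p$. This proves
the claim.

Now fix $H\in\A$ with equation~$\alpha$. The derivation $\beta(d\alpha,-)$
kills~$\alpha$, and by the claim it induces on~$H$ a derivation of degree~$1$ of
the arrangement~$\A^H$. By~(R3) it is congruent to a multiple of~$E$
modulo~$\alpha T$. The trivector $\Theta=E\wedge\beta$ therefore satisfies
\[
  \iota_{d\alpha}\Theta=\alpha\beta-E\wedge\beta(d\alpha,-)\in\alpha\,\Lambda^2T.
\]
This holds for every hyperplane, so $\Theta$ belongs to $\Lambda^3L$ at all
primes of height one, and hence belongs to the free module~$\Lambda^3L$. But
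$\Theta$ has degree zero, while $\Lambda^3L$ lives in positive degrees by~(R1).
Thus $\Theta=0$.

The $X_r$ now commute. By flatness they generate a polynomial subalgebra
of~$\tilde A$, which we identify with $\tilde S=R\otimes S$.

\step{Step 2. The elements $Y_j$ can be chosen to normalize~$\tilde S$.}
Lift each $\bar\delta_j$ to a homogeneous derivation $\tilde\delta_j$
of~$\tilde S$ and write $[Y_j,X_r]=\tilde\delta_j(X_r)+\eps c_{jr}$. Since the
$X_r$ commute, we have $[c_{jr},x_s]=[c_{js},x_r]$. By~\eqref{eq:poincare} there
are operators $P_j\in W$ of degree~$d_j$ with $[P_j,S]\subseteq A$ and
\begin{equation}\label{eq:YP}
  [Y_j,f]=\tilde\delta_j(f)+\eps[P_j,f]\qquad\text{for all $f\in\tilde S$.}
\end{equation}
The relations of $\D(\bar\alpha,\bar c)$ give us
$\gamma_{ij}^l,w_{ij}\in\tilde S$, $a_{ij}\in A$ and $v_{ij}\in T$ such that
\begin{equation}\label{eq:YY}
  [Y_i,Y_j]=\sum_l\gamma_{ij}^lY_l+w_{ij}+\eps a_{ij},\qquad
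  [\tilde\delta_i,\tilde\delta_j]=\sum_l\gamma_{ij}^l\tilde\delta_l+\eps v_{ij}.
\end{equation}
Applying~\eqref{eq:YP} twice we find that
\[
  [[Y_i,Y_j],f]=[\tilde\delta_i,\tilde\delta_j](f)
   +\eps\bigl[[\delta_i,P_j]-[\delta_j,P_i],f\bigr].
\]
We compare this with~\eqref{eq:YY} and recall that $S$ is its own centralizer
in~$W$. The result is that
\begin{equation}\label{eq:PP}
  [\delta_i,P_j]-[\delta_j,P_i]-\sum_l\gamma_{ij}^lP_l-a_{ij}+v_{ij}\in S,
\end{equation}
where the $\gamma_{ij}^l$ are reduced modulo~$\m$.

Let $k$ be the largest of the orders of the~$P_j$ and suppose that $k\geq2$. Let
$p_j\in N_k$ be the symbol of order~$k$ of~$P_j$. By~\eqref{eq:PP} the
element~$a_{ij}$ of~$A$ has order at most~$k$, and
\[
  [\delta_i,p_j]-[\delta_j,p_i]-\sum_l\gamma_{ij}^lp_l\in\Sym_S^kL .
\]
Fix $H\in\A$. By Lemma~\ref{lem:res}\,(\emph{i}) and~(\emph{ii}), the $S$-linear
map~$\rho$ with $\rho(\delta_j)=\res_Hp_j$ is a cocycle along~$H$. By
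Lemma~\ref{lem:res}\,(\emph{iii}), its values vanish on all multiple flats
in~$H$. The linear form~$m$ of Lemma~\ref{lem:cocycle} then vanishes on those
flats too. There are at least two of them by~(R2), so $m=0$ and $\rho=0$.

As $H$ was arbitrary, each $p_j$ is in $\Sym^k_SL$, and is the symbol of some
$b_j\in A$ of degree~$d_j$. Replacing $Y_j$ by $Y_j-\eps b_j$ replaces $P_j$ by
$P_j-b_j$, and lowers~$k$. After finitely many repetitions the~$P_j$ have order
at most~$1$. We can then absorb them in the~$\tilde\delta_j$ and assume that
$P_j=0$.

Now \eqref{eq:PP} says that $a_{ij}-v_{ij}\in S$. Hence $a_{ij}\in S\oplus L$ and
$v_{ij}\in L$, and after changing $\gamma_{ij}^l$ and~$w_{ij}$ we may assume that
$a_{ij}$ and $v_{ij}$ are zero in~\eqref{eq:YY}. In particular,
$\tilde L=\sum_j\tilde S\tilde\delta_j$ is closed under brackets.

\step{Step 3. We have $\tilde L=L(\tilde\alpha)$ for some
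$\tilde\alpha\in\RR_\A(R)$ lifting~$\bar\alpha$.}
Fix $H\in\A$ and let $\tilde\alpha_H$ be any linear form lifting~$\bar\alpha_H$.
Write
\[
  \tilde\delta_j(\tilde\alpha_H)=\tilde\chi_j\tilde\alpha_H+\eps\rho_j
\]
with $\tilde\chi_j\in\tilde S$ and $\rho_j\in S_{d_j+1}$. We evaluate the second
equality of~\eqref{eq:YY} on~$\tilde\alpha_H$ and reduce modulo~$\tilde\alpha_H$.
Since $\tilde S/\tilde\alpha_H\tilde S$ is flat over~$R$, we obtain
\[
  \nabla_{\delta_i}\rho_j-\nabla_{\delta_j}\rho_i=\sum_l\gamma_{ij}^l\rho_l
  \qquad\text{in $S/\alpha_HS$.}
\]
By Lemma~\ref{lem:cocycle} there is a linear form~$m$ with
$\rho_j=\nabla_{\delta_j}m$ for all~$j$. Once we replace $\tilde\alpha_H$ by
$\tilde\alpha_H-\eps m$, the ideal it generates is preserved by~$\tilde L$. We do
this for every hyperplane.

Let now $H$, $H'$ and $H''$ be three hyperplanes through a flat~$X$ of
codimension two, with ideal~$\p$. Since $\bar\alpha\in\RR_\A(\bar R)$, there are
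$a,a'\in R$ and a linear form~$m'$ such that
\[
  \tilde\alpha_{H''}=a\,\tilde\alpha_H+a'\tilde\alpha_{H'}+\eps m'.
\]
Apply to this a lift $\tilde\delta\in\tilde L$ of $\delta=g_XE_X$, and reduce
modulo the ideal $(\tilde\alpha_H,\tilde\alpha_{H'})$. The left hand side becomes
$\eps g_Xm'$. The right hand side becomes $\eps\,\delta(m')$, which is zero
because $\delta(m')\in\p$. So $m'\in\p$, and $\tilde\alpha_{H''}$ lies in the span
of $\tilde\alpha_H$ and~$\tilde\alpha_{H'}$. We conclude that
$\tilde\alpha\in\RR_\A(R)$. By Lemma~\ref{lem:flat}, the $\tilde\delta_j$ are a
basis of~$L(\tilde\alpha)$.

\step{Step 4. The twist.}
For $\delta=\sum_jf_j\tilde\delta_j$ put $Y(\delta)=\sum_jf_jY_j$. Then
\[
  \omega(\delta,\delta')=[Y(\delta),Y(\delta')]-Y([\delta,\delta'])
\]
is a $2$-form on~$\tilde L$ with values in~$\tilde S$. It has degree zero, it is
closed by the Jacobi identity, and it lifts~$\omega_{\bar c}$. If $\tilde c$ is
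any lift of~$\bar c$, then $\omega-\omega_{\tilde c}$ is $\eps$ times a closed
$2$-form on~$L$. By~\ref{p:forms} we can write that form as
$\omega_{c'}+d\gamma$, with $c'\in\Lambda^2C$ and $\gamma$ a $1$-form of degree
zero. Replacing $\tilde c$ by $\tilde c+\eps c'$ and $Y_j$ by
$Y_j-\eps\gamma(\delta_j)$, we get $\omega=\omega_{\tilde c}$.

There is now a homogeneous morphism $\D(\tilde\alpha,\tilde c)\to\tilde A$ which
is the identity on~$\tilde S$ and maps $\hat\delta$ to~$Y(\delta)$. It lifts the
given isomorphism and both algebras are flat, so it is an isomorphism.
\end{proof}

By induction on the length of~$R$, it follows that every deformation of~$A$ is
of the form $\D(\tilde\alpha,c)$. The next result completes the proof of
Theorem~\ref{thm:A}.

\begin{Proposition}\label{prop:mini}
Let $\Gamma\subseteq\Lambda^2C$ be a subspace that maps isomorphically onto
$\mathrm{OS}^2(\A)$. The algebras $\D(\tilde\alpha,c)$ with
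$\tilde\alpha\in\MM_\A(R)$ and $c\in\m\otimes\Gamma$ form a miniversal deformation
of~$A$.
\end{Proposition}

\begin{proof}
In Step~4 above we can take $c'\in\Gamma$. Changing coordinates and rescaling
equations does not change the class of $\D(\tilde\alpha,c)$. So the smaller
family is still smooth over~$\Def_A$, and we have to show that it is injective
on tangent spaces.

Let $R=\kk[\eps]/(\eps^2)$ and let $\phi:\D(\tilde\alpha,c)\to A[\eps]$ be an
isomorphism of deformations. Composing it with an inner automorphism, we may
assume that $\phi(\hat E)\in E+\eps A_0$, and then $\phi$ is homogeneous.
By~\ref{p:koszul}\,(\emph{i}), after a second inner automorphism and a linear
change of coordinates in~$\tilde\alpha$, we have $\phi(x_r)=x_r$ for all~$r$. If
$\delta\in L(\tilde\alpha)$, then $\phi(\hat\delta)$ is an element of~$A[\eps]$
whose commutator with $f\in S[\eps]$ is~$\delta(f)$. Hence $\delta\in L[\eps]$
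and $\phi(\hat\delta)-\delta\in S[\eps]$.

It follows that $L(\tilde\alpha)=L[\eps]$. If
$\tilde\alpha_H=\alpha_H+\eps m_H$, this means that $\nabla_\delta m_H=0$ for all
$\delta\in L$, so $m_H$ is a multiple of~$\alpha_H$ by Lemma~\ref{lem:cocycle}.
Thus $\tilde\alpha$ is the trivial point of~$\MM_\A(R)$. Moreover,
$\delta\mapsto\phi(\hat\delta)-\delta$ is a primitive of~$\omega_c$, and
therefore $c=0$.
\end{proof}

\section{A regular subalgebra and its graded deformations}
\label{sect:B}

\pp We fix $H_0\in\A$ and put $\eta_0=\chi_{H_0}$. This form is closed and
$\eta_0(E)=1$, so $\ker\eta_0$ is a Lie subalgebra of~$L$ and
$L=SE\oplus\ker\eta_0$. Let $B=\B(\A)$ be the subalgebra of~$A$ generated by~$S$
and $\ker\eta_0$. Then $A$ is the Ore extension $B[E]$ by the degree derivation.

The algebra~$B$ is connected graded, and for the filtration by order $\gr B$ is
a polynomial ring on $2\ell-1$ generators, of degrees
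$1,\dots,1,d_2,\dots,d_\ell$. So $B$ is a noetherian domain with polynomial
growth and global dimension at most $2\ell-1$. The spectral sequence of the
filtration shows that $\operatorname{Ext}^i_B(\kk,B)$ is one-dimensional for
$i=2\ell-1$ and zero otherwise, on either side. In other words, $B$ is
Artin--Schelter regular of dimension $2\ell-1$.

\pp Let $(\tilde\alpha,c)\in\PP(R)$. Let $\lambda=\sum_H\lambda_He_H\in R\otimes C$
be a lift of~$e_{H_0}$ with $\sum_H\lambda_H=1$, and put
$\eta=\sum_H\lambda_H\,d\tilde\alpha_H/\tilde\alpha_H$. We write
$\B(\tilde\alpha,\lambda,c)$ for the subalgebra of $\D(\tilde\alpha,c)$ generated
by~$\tilde S$ and the symbols of the elements of~$\ker\eta$. It is a graded
deformation of~$B$, and it depends on~$c$ only through the restriction
of~$\omega_c$ to~$\ker\eta$.

The powers of~$\hat E$ are a basis of $\D(\tilde\alpha,c)$ over this subalgebra.
The derivation~$\partial_\eta$, defined as in~\ref{p:forms}, is the derivative
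with respect to~$\hat E$. Therefore
\begin{equation}\label{eq:ker}
  \B(\tilde\alpha,\lambda,c)=\ker\partial_\eta .
\end{equation}
Let $C_0\subseteq C$ be the subspace of vectors whose coordinates add up to
zero. If $c\in\m\otimes\Lambda^2C_0$, then $\omega_c(E,-)=0$, and
$\D(\tilde\alpha,c)$ is the Ore extension of $\B(\tilde\alpha,\lambda,c)$ by its
degree derivation. We let $\PP'(R)$ be the set of triples
$(\tilde\alpha,\lambda,c)$ with $c\in\m\otimes\Lambda^2C_0$, and write
$\Def^{\mathrm{gr}}_B$ for the functor of graded deformations of~$B$.

\begin{Proposition}\label{prop:B}
The morphism $\PP'\to\Def^{\mathrm{gr}}_B$ is smooth.
\end{Proposition}

As $\PP'$ is the product of~$\MM_\A$ and a smooth functor, this proves
Theorem~\ref{thm:B}.

\begin{proof}
Let $R\to\bar R$ be a small extension and let $\tilde B$ be a graded deformation
over~$R$ such that $\tilde B/\eps\tilde B=\B(\bar\alpha,\bar\lambda,\bar c)$, with
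$(\bar\alpha,\bar\lambda,\bar c)\in\PP'(\bar R)$. The Ore extension
$\tilde A=\tilde B[\tilde E]$ by the degree derivation is a deformation of~$A$
that lifts $\D(\bar\alpha,\bar c)$. The derivative~$\partial$ with respect
to~$\tilde E$ is a derivation of~$\tilde A$ of degree zero. Its kernel
is~$\tilde B$, and it lifts~$\partial_{\bar\eta}$.

By Proposition~\ref{prop:lift} we may identify $\tilde A$ with some
$\D(\tilde\alpha,\tilde c)$ as a graded algebra. Choose a lift~$\lambda$
of~$\bar\lambda$, with corresponding form~$\eta$. By Lemma~\ref{lem:der},
\[
  \partial=\partial_\eta+\eps\,\partial_\gamma+\eps\ad h
\]
with $h\in\kk[E]$ and $\gamma$ a combination of the forms~$\chi_H$. If
$g\in\kk[E]$, conjugating~$\partial$ by the graded automorphism $1+\eps\ad g$
adds $-\eps\ad g'$ to it, where $g'$ is the derivative of~$g$. We can therefore
assume that $h=0$. Dividing $\eta+\eps\gamma$ by the unit $1+\eps\gamma(E)$ does
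not change the kernel of the corresponding derivation. So~\eqref{eq:ker} gives
$\tilde B=\B(\tilde\alpha,\tilde\lambda,\tilde c)$ for a suitable
lift~$\tilde\lambda$ of~$\bar\lambda$.

Finally, $\Lambda^2C=\Lambda^2C_0\oplus(e_{H_0}\wedge C_0)$, so that
$\tilde c=c+\eps\,e_{H_0}\wedge e$ with $c\in\m\otimes\Lambda^2C_0$ and
$e\in C_0$. The form attached to the second summand vanishes on the kernel of
the $1$-form attached to~$\tilde\lambda$. Hence
$\tilde B=\B(\tilde\alpha,\tilde\lambda,c)$, and
$(\tilde\alpha,\tilde\lambda,c)\in\PP'(R)$ is the lift we need.
\end{proof}

\section{Murphy's law}
\label{sect:murphy}

\pp\label{p:mnev} We now take $\ell=3$ and think of arrangements as sets of
lines in~$\mathbb P^2$. We use Mn\"ev's universality theorem in the
scheme-theoretic form of \cite[Th\'eor\`eme~I.14]{Laf}; see also~\cite{LV}. It
says that for every affine scheme~$Y$ of finite type over~$\mathbb Z$ there is
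a matroid of rank~$3$ whose scheme of realizations in~$\mathbb P^2$,
modulo~$\mathrm{PGL}_3$, is isomorphic to an open subscheme of some
$Y\times\mathbb A^N$ that maps onto~$Y$. Passing to the dual plane and
discarding repeated lines, we see that for each $y\in Y(\kk)$ there is an
arrangement of lines~$\A_0$ such that $\RR_{\A_0}$ has the singularity type
of~$(Y_\kk,y)$.

This arrangement need not be free. We repair that with the familiar device of
joining its singular points to a general point.

\begin{Lemma}\label{lem:rich}
Every arrangement of lines $\A_0$ is contained in a rich supersolvable
arrangement~$\A$ such that the forgetful morphism $\RR_\A\to\RR_{\A_0}$ is
smooth.
\end{Lemma}

\begin{proof}
Adding a line that passes through no singular point imposes no equation. We
may thus assume that $\A_0$ contains four lines in general position. Let $k\geq4$
be the number of lines of~$\A_0$ and $m\geq6$ the number of its singular points.
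Choose a point~$O$ that lies on no line of~$\A_0$ and on no line joining two
singular points. Let $\A$ be obtained by adding the $m$ lines~$OP$, with $P$
singular in~$\A_0$.

The multiple points of~$\A$ are $O$ and the points~$P$, and the remaining
singular points are double. An element of $\RR_\A(R)$ therefore consists of an
element of $\RR_{\A_0}(R)$, which determines a lift~$\tilde P$ of each~$P$,
together with an arbitrary lift~$\tilde O$ of~$O$ and an equation for each
line~$\tilde O\tilde P$. This proves smoothness.

Every singular point of~$\A$ is on a line of~$\A$ through~$O$, so $\A$ is
supersolvable. By \cite[Theorem~4.58]{OT} it is free, with a basis of degrees
$0$, $k-1$ and $m-2$. This gives~(R1). A line of~$\A_0$ contains at least two of
the points~$P$, and it meets the new lines at $m$ distinct points. The line~$OP$
contains the multiple points $O$ and~$P$, and it meets at two further points two
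of the four general lines that miss~$P$. So (R2) and~(R3) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $Y$ is affine. Take $\A_0$ as in~\ref{p:mnev} and $\A$ as in
Lemma~\ref{lem:rich}. Then $\MM_\A$ has the singularity type of~$(Y_\kk,y)$, and
Theorems~\ref{thm:A} and~\ref{thm:B} show that the same is true of the
deformation space of~$\D(\A)$ and of the graded deformation space of~$\B(\A)$.

It remains to see that $\B(\A)$ is an iterated Ore extension. Choose
coordinates in which $O=(0:0:1)$ and $H_0$ is a line through~$O$ with
equation~$x_1$. Let $F$ be the product of the equations of the lines of~$\A_0$,
and $G$ the product of those of the lines through~$O$ other than~$H_0$. The map
$\theta\mapsto\theta(x_2)$ sends $\ker\eta_0$ into~$GS$, and its kernel is
generated by $\delta=F\partial_3$. Since $\ker\eta_0$ is free on generators of
degrees $k-1$ and~$m-2$, comparing Hilbert series shows that the image is all
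of~$GS$. So $\ker\eta_0$ has a homogeneous basis $\delta,\delta'$ with
$\delta'(x_2)=G$. The bracket $[\delta',\delta]$ kills $x_1$ and~$x_2$, and
therefore belongs to~$S\delta$. It follows that $\B(\A)=S[\delta][\delta']$.
\end{proof}

\end{document}
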